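\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[a4paper,margin=28mm]{geometry}

\title[Restricted termination]{Restricted termination of $P$-trivial MMPs for generalised pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Diff}{Diff}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bir}{\dashrightarrow}
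\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove Hu's restricted termination conjecture for generalised pairs over $\C$, in every dimension and over any quasi-projective base. The nef data may be an arbitrary real divisor, nef only over the base, and the scaling divisor is arbitrary. More generally, an MMP of a dlt generalised pair whose scaling numbers tend to zero is finite if the degrees of some $\Q$-divisor on its extremal rays are non-zero and bounded by a fixed multiple of those of the log canonical divisor. As a consequence, Hu's conditional theorems on $P$-trivial MMPs and on Zariski decompositions with log effective data hold in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$. Varieties are quasi-projective, and divisors have real coefficients unless we specify otherwise.

The minimal model theory of a generalised pair (g-pair) $(X/Z,B+M)$ usually requires the nef data to be NQC, that is, a positive combination of nef $\Q$-Cartier divisors. Hu \cite{hu} proposed a different source of rationality. He writes $K_X+B+M=P+N$, where $P$ is nef and $N$ is a $\Q$-divisor, and runs an MMP all of whose steps are $P$-trivial. Such an MMP \emph{degenerates} if it is an MMP with scaling on $K_X+B+M+\alpha P$ for a single number $\alpha$. His results in higher dimensions rest on the following conjecture, which he verified for surfaces.

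\begin{conj}[{Restricted termination, \cite[Conjecture 4.23]{hu}}]\label{conj}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair with $K_X+B+M=P+N$, where $P$ is nef$/Z$ and $N\geq0$ is a $\Q$-divisor. If a $P$-trivial MMP with scaling degenerates to an MMP on $K_X+B+M+\alpha P$ for some $\alpha>0$, then it ends with a minimal model of $(X/Z,B+M+\alpha P)$.
\end{conj}

\begin{thm}[=Corollary \ref{cor-conj}]\label{main-conj}
Conjecture \ref{conj} holds in every dimension. The MMP is finite even if $N$ is not effective.
\end{thm}

We deduce this from a criterion in which $P$ does not appear. A superscript $i$ denotes the transform of a divisor on the $i$-th model.

\begin{thm}[=Theorem \ref{thm-term}]\label{main-term}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair, and let $X=X^0\bir X^1\bir\cdots$ be an MMP$/Z$ on $L=K_X+B+M$, with extremal rays $R^i$. Assume the following.
\begin{enumerate}
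\item There are a divisor $A$ and numbers $\lambda_0\geq\lambda_1\geq\cdots$, tending to zero if the MMP is infinite, such that $L^i+\lambda A^i$ is nef$/Z$ for $\lambda_{i+1}\leq\lambda\leq\lambda_i$.
\item There are a $\Q$-divisor $N$ and a number $c$ such that $0<|N^i\cdot R^i|\leq c\,|L^i\cdot R^i|$ for all $i$.
\end{enumerate}
Then the MMP is finite.
\end{thm}

No rationality is required of $B$ or $M$, and $A$ need not be effective or big.

\medskip\noindent\textbf{The klt case and earlier work.}
The use of $P$-trivial steps to construct minimal models from Zariski decompositions is due to Birkar and Hu \cite{bh}. OpenAI \cite{oai} proved the existence of minimal models and Mori fibre spaces for projective lc g-pairs with rational boundary and rational nef data. Building on work of OpenAI, Hacon and Wang \cite{hw} proved termination with scaling of a K\"ahler class for compact K\"ahler klt pairs with rational boundary. For usual pairs with a big or ample part in the boundary, see \cite{has,hh}.

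When $(X,B+M)$ is klt and $Z$ is a point, our proof follows the method of OpenAI as presented in \cite{hw}. Multiplier ideals show that the log discrepancies converge uniformly, so that only countably many limits can occur. If the Cartier indices were unbounded, a local theorem on cyclic covers (Theorem \ref{thm-oai}) would produce uncountably many limits. The work in this paper lies in the following two cases.

\medskip\noindent\textbf{The lc case.}
Special termination normally depends on a descending chain condition for the coefficients produced by adjunction. Hu obtains a substitute for $P$-trivial MMPs in \cite[Theorem 4.16]{hu}. We make no use of these coefficients. On a suitable abelian cover, an lc centre becomes a Gorenstein klt complete intersection. This allows us to detect the Cartier index of $N^i$ on the \emph{ambient} variety by valuations on the \emph{centre} (Lemma \ref{lem-sector}). One argument then treats all lc centres and $X$ itself.

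\medskip\noindent\textbf{The relative case.}
There is no evident way to extend nef data over $Z$ to nef data on a projective compactification, and the multiplier ideals above need not stabilise over an affine base. They do stabilise modulo any power of the ideal of a fibre. From this we show that each fibre is affected by only finitely many steps. It remains to exclude flips in infinitely many different fibres. We do so by a relative form of Shokurov's homological argument \cite{sho}, using Landi's theorem on the lower semicontinuity of minimal log discrepancies \cite{landi}. Finiteness over each fibre takes the place of the ACC conjecture in that argument.

\medskip\noindent\textbf{Applications.}
Theorem \ref{main-conj} removes the conjectural hypothesis from \cite[Theorem 4.29]{hu}.

\begin{thm}[=Corollary \ref{cor-nz}]
Let $(X,B+M)$ be a projective lc g-pair such that $K_X+B+M$ has, on some birational model, a Nakayama--Zariski decomposition with nef positive part. If the nef data or the positive part is log effective, then $(X,B+M)$ has a minimal model.
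\end{thm}

This includes log abundant nef data, which \cite{hu} treats unconditionally in dimension four. Corollary \ref{cor-rational} gives termination with ample scaling over any base when $K_X+B+M$ is numerically rational.

Our results do not settle the termination of arbitrary sequences of flips, nor that of $P$-trivial MMPs which do not degenerate. In both situations the uniform positivity required in Lemma \ref{lem-uniform} is missing.

\section{Preliminaries}

\noindent\textbf{Valuations and b-divisors.}
A \emph{valuation on} a normal variety $Y$ means $v=m\ord_E$, where $m\in\Z_{>0}$ and $E$ is a prime divisor over $Y$. Log discrepancies are extended homogeneously to valuations. For a smooth variety $W$ we put $a_W(v)=a(v,W,0)$. If $(W,\Theta)$ is log smooth and the coefficients of $\Theta$ near the generic point of the centre of $v$ are at most $1-\epsilon$, where $0<\epsilon\le1$, then
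\begin{equation}\label{eq-eps}
a(v,W,\Theta)\geq\epsilon\,a_W(v).
\end{equation}
The log discrepancies of such valuations take only finitely many values below any given bound.

As in \cite{hu}, ${}^*D$ is the b-divisor obtained by pulling back an $\R$-Cartier divisor $D$. We write $v(\mathbf D)$ for the order of an $\R$-Cartier b-divisor $\mathbf D$ along $v$.

\medskip\noindent\textbf{Generalised pairs and adjunction.}
We use the definitions and the basic facts in \cite[Section 4]{bz}, \cite[Section 2]{hl} and \cite[Section 2]{hu}. Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair with nef b-divisor $\mathbf M$. Then $(X,\lfloor B\rfloor)$ is dlt. A \emph{stratum} is either an lc centre or $X$ itself. A stratum $S$ of codimension $k$ is normal, and is a component of $S_1\cap\dots\cap S_k$ for components $S_t$ of $\lfloor B\rfloor$.

Let $U\to X$ be a log resolution on which $\mathbf M$ descends and which is an isomorphism over the generic point of $S$. Let $B_U$ be the crepant boundary, and let $S_U$ and $S_{t,U}$ be the strict transforms. The divisors $(B_U-\sum S_{t,U})|_{S_U}$ and $\mathbf M_U|_{S_U}$ define a dlt g-pair $(S,B_S+M_S)$. Its lc centres are the strata properly contained in $S$. We denote the complement of their union in $S$ by $S^\circ$.

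The same construction for the usual pair $(X,\sum S_t)$ gives $(S,\Diff_S)$. We have $B\geq\sum S_t$, and ${}^*M\geq\mathbf M$ by the negativity lemma. Hence
\begin{equation}\label{eq-diff}
a(v,S,B_S+M_S)\leq a(v,S,\Diff_S).
\end{equation}

\medskip\noindent\textbf{Flips.}
Let $X\xrightarrow{f}T\xleftarrow{g}X^+$ be a flip of a $\Q$-factorial dlt g-pair with log canonical divisor $L$. Let $R$ be its extremal ray, and put $C=f(\Exc f)$ and $\mathbf G={}^*L-{}^*L^+$. Both $f$ and $g$ are isomorphisms over $T\setminus C$.

\begin{lem}\label{lem-flip}
With this notation:
\begin{enumerate}
\item On a common resolution, $\mathbf G$ is effective and its support is the inverse image of $C$.
\item If $D\cdot R=t\,L\cdot R$, then ${}^*D-{}^*D^+=t\mathbf G$. If moreover $D$ and $D^+$ are nef$/T$, then $t=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $-\mathbf G$ is exceptional and nef over $T$, and it is positive on some curve in each fibre over $C$. So (1) follows from \cite[Lemma 3.39]{km}. By the contraction theorem, $D-tL$ is the pull-back of an $\R$-Cartier divisor on $T$, and $D^+-tL^+$ is the pull-back of the same divisor. Since $-L$ and $L^+$ are ample$/T$ and neither $f$ nor $g$ is an isomorphism, (2) follows.
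\end{proof}

\noindent\textbf{$P$-trivial MMP.}
We recall what we need from \cite[Sections 4.1 and 4.2]{hu}. Let $P$ be nef$/Z$. A $P$-trivial MMP with scaling of $A$ is an MMP on $L=K_X+B+M$ with $P^i\cdot R^i=0$ for all $i$. It comes with non-increasing numbers $\lambda_i$, tending to zero if it is infinite, such that $L^i+\beta_iP^i+\lambda A^i$ is nef$/Z$ for some $\beta_i\geq0$ and all $\lambda\in[\lambda_{i+1},\lambda_i]$. It \emph{degenerates to an MMP on $L+\alpha P$} if we can take $\beta_i=\alpha$ for all $i$. If it ends with a model $X^r$ without producing a Mori fibre space, degeneration also requires $L^r+\alpha P^r$ to be nef$/Z$.

A divisor on a log resolution is \emph{log effective} if it is numerically equivalent to an effective divisor, and so is its restriction to each stratum of the coefficient-one part of the crepant boundary.

\medskip\noindent\textbf{Two local theorems.}
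The first theorem is due to OpenAI. We quote it from \cite[Theorem 4.1]{hw}. The $w_j$ in it are positive multiples of orders of vanishing along divisors, and need not be integer valued.

\begin{thm}\label{thm-oai}
Let $(V_j,o_j)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension. Let $\gamma_j$ be an automorphism of finite order of an affine representative, which fixes $o_j$ and admits a semi-invariant generator of the canonical sheaf. After passing to a subsequence, there are a number $K$, an integer $\ell>0$ and divisorial valuations $w_j$ centred at $o_j$ such that $a(w_j,V_j,0)\leq K$, and
$$
w_j(h)\equiv\ell\theta\pmod{\Z}
$$
for every non-zero rational function $h$ on which $\gamma_j$ acts by a scalar $e^{2\pi\sqrt{-1}\theta}$.
\end{thm}

In \cite{hw} the dimension is at least two. In dimension one the germ is smooth, $\gamma_j$ acts on a local parameter by $e^{2\pi\sqrt{-1}\theta_j}$ with $0<\theta_j\leq1$, and we can take $w_j=\theta_j\ord_{o_j}$.

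\begin{thm}[\cite{landi}]\label{thm-landi}
If $(Y,\Delta)$ is a klt pair, then $y\mapsto\mld_y(Y,\Delta)$ is lower semicontinuous on the closed points of $Y$.
\end{thm}

\section{Valuations of bounded log discrepancy}

\subsection{Existence}

We first pass from pairs to g-pairs in Theorem \ref{thm-landi}.

\begin{lem}\label{lem-lsc}
Let $(Y/Y,B+M)$ be a klt g-pair of dimension $n\geq1$, and let $\mu(y)$ be its minimal log discrepancy at a closed point $y$.
\begin{enumerate}
\item The function $\mu$ is lower semicontinuous, and $\mu\leq n$.
\item Let $V\subsetneq Y$ be a closed subvariety of dimension $d$, and let $m\in\R$. Then $\mu\leq m+d$ on $V$ if and only if some prime divisor over $Y$ with centre $V$ has log discrepancy at most $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume first that $Y$ is affine. Take a log resolution $\rho\colon U\to Y$ on which the nef data descend to $M_U$, and let $\Theta$ be the crepant boundary. Fix $G\geq0$ with $-G$ ample. For $\delta>0$, write $M_U-\delta G\sim_\R H_\delta$, where $H_\delta\geq0$ has simple normal crossing support and coefficients at most $\delta$. Put $\Delta_\delta=\rho_*(\Theta+\delta G+H_\delta)\geq0$. Then $K_Y+\Delta_\delta$ is $\R$-Cartier, and its pull-back is $K_U+\Theta+\delta G+H_\delta$.

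The order $v(G)$ is bounded by a constant times $a_U(v)$, and $v(H_\delta)\leq\delta a_U(v)$. By \eqref{eq-eps}, there is a constant $c_0$ such that, for all $v$ and $\delta$,
$$
(1-c_0\delta)\,a(v,Y,B+M)\leq a(v,Y,\Delta_\delta)\leq a(v,Y,B+M).
$$
By Theorem \ref{thm-landi}, $\mld_y(Y,\Delta_\delta)$ is lower semicontinuous for small $\delta$. It equals $n$ at a general point, so it is at most $n$ everywhere. Hence these functions converge uniformly to $\mu$. As (1) is local, it follows for every $Y$.

For a klt pair, the minimal log discrepancy at a general closed point of $V$ exceeds the one at the generic point $\eta_V$ by $d$ \cite[Section 2]{ambro}. Letting $\delta$ tend to zero along a sequence, we get $\mu(y)=\mld_{\eta_V}(Y,B+M)+d$ for very general $y\in V$. The infimum defining $\mld_{\eta_V}$ is attained, so (2) follows from (1).
\end{proof}

The next lemma is our replacement for the descending chain condition in special termination.

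\begin{lem}\label{lem-sector}
For each $j>0$, let $(X_j/Z_j,B_j+M_j)$ be a $\Q$-factorial dlt g-pair, let $S_j$ be a stratum of a fixed positive dimension, and let $x_j\in S_j$ be a closed point. Let $N_j$ be an integral divisor on $X_j$ with $S_j\not\subset\Supp N_j$, let $r_j$ be its Cartier index at $x_j$, and let $b_j\in\Z$. After passing to a subsequence, there are a number $K$, an integer $\ell>0$ and valuations $v_j$ on $S_j$ centred at $x_j$ such that
$$
a(v_j,S_j,B_{S_j}+M_{S_j})\leq K,\qquad v_j(N_j|_{S_j})\equiv\ell b_j/r_j\pmod{\Z}.
$$
\end{lem}
\begin{proof}
We drop the index $j$ during the construction, and shrink $X$ around $x$ freely. Let $S_1,\dots,S_k$ be the components of $\lfloor B\rfloor$ containing $S$. We can assume that their intersection is $S$.

The classes of $K_X,N,S_1,\dots,S_k$ generate a finite subgroup $\Gamma$ of the class group of $\OO_{X,x}$. Decompose $\Gamma$ as a direct sum of cyclic groups, generated by divisors $D_s$ of orders $n_s$, and write $n_sD_s=\operatorname{div}(u_s)$. Let $\tau\colon\widetilde X\to X$ be the normalisation in the field obtained by adjoining all the $u_s^{1/n_s}$. This is a Galois cover whose group $G$ is dual to $\Gamma$, and it is \'etale over the smooth locus. The eigensheaves of $\tau_*\OO_{\widetilde X}$ are the divisorial sheaves of the classes in $\Gamma$. Sections of a non-trivial class are nilpotent modulo $\mathfrak m_x$, so there is a single point $o$ over $x$.

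A divisor whose class lies in $\Gamma$ pulls back to the divisor of a $G$-eigenfunction, and the order of its character is the order of the class. In particular $\tau^*N=\operatorname{div}(h)$, where $h$ has a character $\chi$ of order $r$. The variety $\widetilde X$ is klt with Cartier canonical divisor, hence Gorenstein, and the divisors $\widetilde S_t=\tau^*S_t$ are reduced and Cartier.

The pair $(\widetilde X,\sum\widetilde S_t)$ is crepant over $(X,\sum S_t)$. So it is lc, and its lc centres are the components of the inverse images of those of $(X,\sum S_t)$. Since $\tau$ is \'etale over the generic points of the latter, the pair is dlt. None of its lc centres has codimension larger than $k$.

Let $V=\widetilde S_1\cap\dots\cap\widetilde S_k$ as a scheme, with $V=\widetilde X$ if $k=0$. It is a complete intersection in $\widetilde X$, so it is Gorenstein. It is generically reduced, and therefore reduced. Its components are normal by \cite[Theorem 4.16]{kollar}. They are disjoint, since an intersection of lc centres is a union of lc centres. Each of them maps onto $S$, and so contains $o$. Thus $V$ is irreducible and normal. By adjunction, $V$ is klt and
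$$
K_V=(K_{\widetilde X}+\textstyle\sum\widetilde S_t)|_V=(\tau|_V)^*(K_S+\Diff_S).
$$
As $G$ is finite abelian and fixes $o$, the canonical sheaf of $V$ has a semi-invariant generator at $o$.

Choose $\gamma\in G$ with $\chi(\gamma)=e^{2\pi\sqrt{-1}b/r}$, and apply Theorem \ref{thm-oai} to the resulting sequence $(V_j,o_j,\gamma_j)$. Let $v_j$ be the restriction of $w_j$ to $\C(S_j)$. It is divisorial and centred at $x_j$. It is integer valued, because $\gamma_j$ acts trivially on $\C(S_j)$. By the ramification formula and \eqref{eq-diff},
$$
a(v_j,S_j,B_{S_j}+M_{S_j})\leq a(v_j,S_j,\Diff_{S_j})=a(w_j,V_j,0)\leq K.
$$
Finally, $h_j$ is a unit at the generic point of $V_j$, and $v_j(N_j|_{S_j})=w_j(h_j|_{V_j})\equiv\ell b_j/r_j$.
\end{proof}

\subsection{Limits}

The following two lemmas are variants of results in \cite[Sections 2 and 3]{hw}. In the first we allow b-divisors whose traces have infinitely many components in total. The second is local over the base.

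\begin{lem}\label{lem-countable}
Let $\mathbf Q_1,\mathbf Q_2,\dots$ be $\R$-Cartier b-divisors on a smooth variety $W$. There is a countable set $\mathcal Q$ of real sequences with the following property. Any sequence of valuations $v_j$ on $W$ with $a_W(v_j)$ bounded has a subsequence along which $q_k=\lim_jv_j(\mathbf Q_k)$ exists for every $k$, and $(q_k)_k\in\mathcal Q$.
\end{lem}
\begin{proof}
Choose a countable algebraically closed field $\Bbbk\subset\C$ over which the following are defined: $W$, a smooth model on which $\mathbf Q_k$ descends for each $k$, and the components of the trace of $\mathbf Q_k$ on that model. Let $\mathcal Q$ consist of the sequences $(m\ord_E(\mathbf Q_k))_k$, where $m\in\Z_{\geq0}$ and $E$ is a prime divisor over $W$ defined over $\Bbbk$. This set is countable.

Suppose $a_W(v_j)\leq K$. For each $h\in\Bbbk(W)^*$ the integers $v_j(h)$ are bounded, because log canonical thresholds on $W$ are positive. After passing to a diagonal subsequence, each sequence $v_j(h)$ is eventually constant. Its limit $v(h)$ defines a $\Z$-valued valuation of the field $\Bbbk(W)$, possibly trivial.

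Let $W'\to W$ be a projective birational morphism from a smooth variety, and let $D$ be a Cartier divisor on $W'$, both defined over $\Bbbk$. Cover $W'$ by finitely many affine charts over $\Bbbk$ on which $D$ is principal. If a chart contains the generic point of the centre of $v_j$ for infinitely many $j$, then $v$ is non-negative on its coordinate ring. Hence $v$ has a centre on $W'$, and $v(D)=v_j(D)$ for $j\gg0$. In particular $v(K_{W'/W})\leq K$.

Choose $W'$ for which the integer $v(K_{W'/W})$ is largest. If the centre of $v$ on $W'$ had codimension at least two, then blowing it up and resolving would increase this integer. So $v$ is trivial or is a multiple of the order along a prime divisor on $W'$. Therefore $(\lim_jv_j(\mathbf Q_k))_k=(v(\mathbf Q_k))_k\in\mathcal Q$.
\end{proof}

\begin{defn}\label{defn-uniform}
Let $W$ be smooth and projective over $Z$, and let $z\in Z$ be a closed point. A sequence $\mathbf D_0\leq\mathbf D_1\leq\cdots$ of $\R$-Cartier b-divisors on $W$ \emph{converges uniformly over $z$} if, for all $K,\delta>0$, there is $i_0$ such that
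$$
\min\{v(\mathbf D_i),K\}\leq\min\{v(\mathbf D_{i_0}),K\}+\delta
$$
for every $i$ and every valuation $v$ centred over $z$ with $a_W(v)\leq K$.
\end{defn}

\begin{lem}\label{lem-uniform}
In the setting of Definition \ref{defn-uniform}, suppose that the $\mathbf D_i$ are effective, and that there is a divisor $H$ on $W$ such that ${}^*H-\mathbf D_i$ is nef$/Z$ for all $i$. Then the $\mathbf D_i$ converge uniformly over $z$.
\end{lem}
\begin{proof}
We can assume that $Z$ is affine and that $W\to Z$ is surjective. Fix integers $s\geq K/\delta$ and $p\geq sK$. Given $i$, take a log resolution $\rho\colon U\to W$ on which $\mathbf D_i$ descends to a divisor $D$, and put
$$
\JJ_i=\rho_*\OO_U(K_{U/W}-\lfloor sD\rfloor)\subset\OO_W.
$$
A function $h$ on an open set belongs to $\JJ_i$ if and only if $v(h)+a_W(v)>s\,v(\mathbf D_i)$ for all valuations $v$ on that set. So the ideals $\JJ_i$ decrease, and we have the first inequality in
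\begin{equation}\label{eq-mult}
s\,v(\mathbf D_i)-a_W(v)\leq v(\JJ_i)\leq s\,v(\mathbf D_i).
\end{equation}

For the second, note that $-D$ is $\rho$-nef. Add a small effective exceptional divisor whose negative is $\rho$-ample, and increase the coefficients slightly. We obtain a $\Q$-divisor $D'\geq D$, supported on $\Supp D\cup\Exc\rho$ and arbitrarily close to $D$, such that $-D'$ is $\rho$-ample and $\lfloor sD'\rfloor=\lfloor sD\rfloor$. For sufficiently divisible $m$ there is an ideal $\mathfrak a\subset\OO_W$ with $\mathfrak a\OO_U=\OO_U(-mD')$. Then $\JJ_i=\JJ(\mathfrak a^{s/m})$. Subadditivity \cite[Theorem 9.5.20]{laz} gives $\mathfrak a^s\subset\JJ(\mathfrak a^s)\subset\JJ_i^m$. Thus $v(\JJ_i)\leq s\,v(D')$, and \eqref{eq-mult} follows as $D'$ tends to $D$.

Choose a Cartier divisor $H_1$ with $H_1-K_W-sH$ ample, and a very ample divisor $H_2$. For $t\in\Z_{\geq0}$, the divisor
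$$
\rho^*(H_1+tH_2-K_W-sH)+s(\rho^*H-D)
$$
is nef and big over $Z$ and over $W$. By Kawamata--Viehweg vanishing, $H^q(W,\JJ_i(H_1+tH_2))=0$ for $q>0$. Put $H_3=H_1+(\dim W)H_2$. By Castelnuovo--Mumford regularity, $\JJ_i(H_3)$ is generated by its module of global sections $\Gamma_i$.

The $\Gamma_i$ are decreasing submodules of the finite $\OO(Z)$-module $\Gamma=H^0(W,\OO_W(H_3))$. Since $\Gamma/\mathfrak m_z^p\Gamma$ has finite length, there is $i_0$ such that $\Gamma_i+\mathfrak m_z^p\Gamma$ is independent of $i\geq i_0$. The same then holds for $\JJ_i+\mathfrak m_z^p\OO_W$. If $v$ is centred over $z$, then $v(\mathfrak m_z^p)\geq sK$, so $\min\{v(\JJ_i)/s,K\}$ is independent of $i\geq i_0$. If also $a_W(v)\leq K$, then \eqref{eq-mult} gives, for $i\geq i_0$,
$$
\min\{v(\mathbf D_i),K\}\leq\min\{v(\JJ_{i_0})/s,K\}+K/s\leq\min\{v(\mathbf D_{i_0}),K\}+\delta.
$$
For $i<i_0$ there is nothing to prove.
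\end{proof}

\section{Termination and its applications}

\subsection{Termination near a stratum}\label{sec-stratum}

In this subsection we suppose that we are given an infinite MMP satisfying conditions (1) and (2) of Theorem \ref{main-term}. Put $n=\dim X$.

Only finitely many steps are divisorial contractions. By Lemma \ref{lem-flip}(1), a flip creates no lc places, and it lowers the number of lc centres if its flipping locus contains one. After discarding finitely many steps, we can therefore assume that each step is a flip
$$
X^i\xrightarrow{\ f_i\ }T^i\xleftarrow{\ g_i\ }X^{i+1}
$$
which is an isomorphism at the generic points of all strata, and which induces a bijection on strata. Let $C^i\subset T^i$ and $\mathbf G^i$ be as in Lemma \ref{lem-flip}.

Fix a stratum $S=S^0$ of positive dimension, with transforms $S^i\subset X^i$. We make the following inductive assumption.
\begin{equation}\label{eq-induction}
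\text{For every $i$, $\Exc f_i$ is disjoint from the strata properly contained in $S^i$.}
\end{equation}
Put
$$
F_i=S^i\cap f_i^{-1}(C^i)\subset(S^i)^\circ,\qquad F_i^+=S^{i+1}\cap g_i^{-1}(C^i)\subset(S^{i+1})^\circ.
$$
Our aim is to show that $F_i$ is empty for $i\gg0$. Since $f_i(S^i)=g_i(S^{i+1})$, the sets $F_i$ and $F_i^+$ have the same image in $Z$. We denote this closed set by $Z_i$.

The b-divisor $\mathbf G^i$ vanishes near the generic point of $S^i$, so it restricts to an effective $\R$-Cartier b-divisor $\mathbf G_i$ on $S$. We say that the $i$-th step \emph{moves} a valuation $v$ on $S$ if $v(\mathbf G_i)>0$. By Lemma \ref{lem-flip}(1), this happens exactly when the centre of $v$ on $S^i$ lies in $F_i$, or equivalently when its centre on $S^{i+1}$ lies in $F_i^+$. Write $a_i(v)=a(v,S^i,B_{S^i}+M_{S^i})$. Adjunction on a common log resolution gives
\begin{equation}\label{eq-E}
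a_i(v)=a_0(v)+v(\mathbf E_i),\qquad\text{where }\mathbf E_i=\sum_{k<i}\mathbf G_k.
\end{equation}

Fix a log resolution $W$ of $(S,B_S+M_S)$. By \eqref{eq-induction}, the map $S\bir S^i$ identifies a neighbourhood of $S\setminus S^\circ$ with a neighbourhood of $S^i\setminus(S^i)^\circ$. So the valuations on $(S^i)^\circ$ are the same as those on $S^\circ$. By \eqref{eq-eps} and \eqref{eq-E}, there is $\epsilon\in(0,1]$ such that these valuations satisfy
\begin{equation}\label{eq-bound}
a_W(v)\leq a_i(v)/\epsilon,\qquad v(\mathbf E_i)\leq a_i(v)\qquad\text{for all }i.
\end{equation}

Replacing $N$ by a divisor linearly equivalent to a multiple of it, and changing $c$, we can assume that $N$ is Cartier and that $S\not\subset\Supp N$. Then $N^i$ is integral and $S^i\not\subset\Supp N^i$. Write $N^k\cdot R^k=t_k\,L^k\cdot R^k$. By condition (2) and Lemma \ref{lem-flip}(2),
\begin{equation}\label{eq-Q}
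\mathbf Q_i:={}^*(N|_S)-{}^*(N^i|_{S^i})=\sum_{k<i}t_k\mathbf G_k,\qquad0<|t_k|\leq c.
\end{equation}

\begin{lem}\label{lem-E}
The b-divisors $\mathbf E_i$ converge uniformly over every closed point of $Z$.
\end{lem}
\begin{proof}
The transforms of $L+\lambda_{k+1}A$ on $X^k$ and on $X^{k+1}$ are nef$/Z$. By Lemma \ref{lem-flip}(2), we have $(L^k+\lambda_{k+1}A^k)\cdot R^k=0$. In particular $\lambda_{k+1}>0$, and
$$
{}^*(L+\lambda_iA)-{}^*(L^i+\lambda_iA^i)=\sum_{k<i}\Bigl(1-\frac{\lambda_i}{\lambda_{k+1}}\Bigr)\mathbf G^k.
$$
Let $\mathbf D_i$ be the restriction of the right-hand side to $S$. These b-divisors are effective and increase with $i$. Choose $H$ on $W$ such that $H-(L+\lambda A)|_W$ is nef$/Z$ for all $\lambda\in[0,\lambda_0]$. Since $(L^i+\lambda_iA^i)|_{S^i}$ is nef$/Z$, so is ${}^*H-\mathbf D_i$. Thus Lemma \ref{lem-uniform} applies to the $\mathbf D_i$. As $\lambda_j$ tends to zero, we have
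$$
v(\mathbf D_i)\leq v(\mathbf E_i)\leq\sup_jv(\mathbf D_j)
$$
for all $i$ and $v$. So an index $i_0$ which satisfies Definition \ref{defn-uniform} for the $\mathbf D_i$ does so for the $\mathbf E_i$ as well.
\end{proof}

\begin{prop}\label{prop-index}
For each closed point $z\in Z$ there is an integer $r>0$ such that, for all $i$, the divisor $rN^i$ is Cartier on $X^i$ at every point of $(S^i)^\circ$ over $z$.
\end{prop}
\begin{proof}
Otherwise there are indices $i_j\to\infty$ and closed points $x_j\in(S^{i_j})^\circ$ over $z$ at which $N^{i_j}$ has Cartier index $r_j\to\infty$. Let $\mathcal Q$ be the countable set given by Lemma \ref{lem-countable} for the b-divisors \eqref{eq-Q}.

Let $\theta\in[0,1)$ be arbitrary, and apply Lemma \ref{lem-sector} with $b_j=\lfloor\theta r_j\rfloor$. Along a subsequence we get an integer $\ell>0$ and valuations $v_j$ centred at $x_j$ for which $a_{i_j}(v_j)$ is bounded. Since $N$ is Cartier,
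\begin{equation}\label{eq-angle}
v_j(\mathbf Q_{i_j})\equiv-\ell b_j/r_j\pmod{\Z}.
\end{equation}
By \eqref{eq-bound}, there is $K$ with $a_W(v_j)\leq K$ and $v_j(\mathbf E_{i_j})\leq K$. Passing to a further subsequence, we can assume that $q_k=\lim_jv_j(\mathbf Q_k)$ exists for all $k$, and that $(q_k)_k\in\mathcal Q$.

Given $\delta>0$, Lemma \ref{lem-E} and \eqref{eq-Q} provide $i_0$ such that
$$
|v_j(\mathbf Q_{i_j})-v_j(\mathbf Q_k)|\leq c\,\bigl(v_j(\mathbf E_{i_j})-v_j(\mathbf E_k)\bigr)\leq c\delta\qquad\text{whenever }i_0\leq k\leq i_j.
$$
It follows that the sequences $(q_k)_k$ and $(v_j(\mathbf Q_{i_j}))_j$ converge to the same number $q$. By \eqref{eq-angle}, we have $\ell\theta+q\in\Z$.

The set $\mathcal Q$ does not depend on $\theta$. So there are only countably many possibilities for $(\ell,q)$, and hence for $\theta$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop-fibre}
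Each closed point $z\in Z$ belongs to $Z_i$ for only finitely many $i$.
\end{prop}
\begin{proof}
Let $r$ be as in Proposition \ref{prop-index}, and suppose that $z\in Z_i$. Pick a closed point of $F_i$ over $z$. By Lemma \ref{lem-lsc}(1), there is a valuation $v$ centred at this point with $a_i(v)\leq n$. By \eqref{eq-bound}, we have $a_W(v)\leq n/\epsilon$ and $v(\mathbf E_i)\leq n$. The $i$-th step moves $v$, so
$$
0\neq t_i\,v(\mathbf G_i)=v(N^i|_{S^i})-v(N^{i+1}|_{S^{i+1}})\in\tfrac1r\Z.
$$
Hence $v(\mathbf G_i)\geq1/(cr)$. With $K=n/\epsilon+1$ we obtain
$$
\min\{v(\mathbf E_{i+1}),K\}-\min\{v(\mathbf E_i),K\}\geq\min\{1/(cr),1\}.
$$
By Lemma \ref{lem-E}, this is impossible for $i\gg0$.
\end{proof}

If $Z$ is a point, we have reached our aim. In general we adapt the argument of \cite{sho}.

\begin{prop}\label{prop-special}
The set $F_i$ is empty for $i\gg0$.
\end{prop}
\begin{proof}
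Suppose not. Let $e$ be the largest integer such that $\dim Z_i=e$ for infinitely many $i$. After discarding finitely many steps, we have $\dim Z_i\leq e$ for all $i$. Let $\mathcal S$ be the set of all $e$-dimensional components of the sets $Z_i$. By Proposition \ref{prop-fibre}, each member of $\mathcal S$ lies in only finitely many $Z_i$. In particular $\mathcal S$ is infinite.

\emph{Step 1. The critical log discrepancy.}
For $\Sigma\in\mathcal S$, consider the prime divisors $E$ over $S$ which have centre $\Sigma$ on $Z$ and are moved by some step. Let $m(\Sigma)$ be the least value of $a_0(E)$ among them. Applying Lemma \ref{lem-lsc} to a component of some $F_i$ dominating $\Sigma$, we see that such divisors exist and that $m(\Sigma)\leq n$. They are all divisors over $S^\circ$, so the numbers $m(\Sigma)$ form a finite set. Let $m$ be the smallest one which occurs for infinitely many $\Sigma$.

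Only finitely many $\Sigma$ have $m(\Sigma)<m$. So there is $i_1$ with the following property.
\begin{enumerate}
\item[(a)] If $i\geq i_1$ and the $i$-th step moves a prime divisor $E$ whose centre on $Z$ has dimension $e$, then $a_{i+1}(E)>a_i(E)\geq m$.
\end{enumerate}
For each $\Sigma$ with $m(\Sigma)=m$, take a divisor $E$ attaining this value, and the first step $i$ which moves it. Then $a_i(E)=a_0(E)=m$. Each step arises in this way from only finitely many $\Sigma$. Hence there is an integer $d\geq e$ with the following property.
\begin{enumerate}
\item[(b)] For infinitely many $i$, there is a prime divisor $E$ with $a_i(E)=m$ whose centre $V_i$ on $S^i$ has dimension $d$, lies in $F_i$, and has an $e$-dimensional image in $Z$.
\end{enumerate}

\emph{Step 2. Cutting the base.}
Let $Y_i\subset(S^i)^\circ$ be the locus where the minimal log discrepancy at closed points is at most $m+d$. It is closed by Lemma \ref{lem-lsc}(1), and the $i$-th step identifies $Y_i\setminus F_i$ with $Y_{i+1}\setminus F_i^+$. By Lemma \ref{lem-lsc}(2), the centres in (b) satisfy $V_i\subset Y_i$.

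For $i\geq i_1$, every component of $Y_{i+1}\cap F_i^+$ with an $e$-dimensional image in $Z$ has dimension less than $d$. Otherwise it would contain a $d$-dimensional subvariety with the same image. By Lemma \ref{lem-lsc}(2), this subvariety would be the centre of a divisor $E$ with $a_{i+1}(E)\leq m$, contrary to (a).

Embed $Z$ in a projective space, and let $Z'$ be its intersection with $e$ very general hyperplanes. A prime denotes the part of a set lying over $Z'$. Each $Z_i\cap Z'$ is finite, so $F_i'$ and $(F_i^+)'$ are projective. Put $b=d-e$. By the above,
\begin{equation}\label{eq-dim}
\dim\,(Y_{i+1}\cap F_i^+)'<b\qquad\text{for all }i\geq i_1,
\end{equation}
while $(Y_i\cap F_i)'$ contains a projective variety of dimension $b$ for infinitely many $i$.

\emph{Step 3. Counting cycles.}
We use singular homology with rational coefficients. Let $\Lambda_i\subset H_{2b}(Y_i')$ be the span of the classes of the $b$-dimensional projective subvarieties of $Y_i'$. It is finite dimensional, and each of these classes is non-zero because $Y_i'$ is quasi-projective.

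Put $C=f_i(F_i')=g_i((F_i^+)')$ and $Y=f_i(Y_i')\cup C=g_i(Y_{i+1}')\cup C$. The morphisms $Y_i'\to Y\leftarrow Y_{i+1}'$ are proper by \eqref{eq-induction}, and they are isomorphisms over $Y\setminus C$. Excision gives
$$
H_{2b}\bigl(Y_i',(Y_i\cap F_i)'\bigr)\simeq H_{2b}(Y,C)\simeq H_{2b}\bigl(Y_{i+1}',(Y_{i+1}\cap F_i^+)'\bigr).
$$
Subvarieties lying over $C$ have class zero in $H_{2b}(Y,C)$. The other projective subvarieties on the two sides correspond by strict transform, and corresponding ones have equal classes. Hence $\Lambda_i$ and $\Lambda_{i+1}$ have the same image in $H_{2b}(Y,C)$.

Let $i\geq i_1$. By \eqref{eq-dim} we have $H_{2b}((Y_{i+1}\cap F_i^+)')=0$, so $\Lambda_{i+1}$ injects into $H_{2b}(Y,C)$. Therefore $\dim\Lambda_{i+1}\leq\dim\Lambda_i$. The inequality is strict whenever $(Y_i\cap F_i)'$ contains a projective variety of dimension $b$. This happens infinitely often, which is absurd.
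\end{proof}

\begin{thm}\label{thm-term}
An MMP of a $\Q$-factorial dlt g-pair which satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{main-term} is finite.
\end{thm}
\begin{proof}
Suppose that it is infinite. Both conditions survive discarding finitely many steps, so we can make the reductions at the start of Section \ref{sec-stratum}. We show by induction on the dimension of a stratum $S$ that $S^i\cap\Exc f_i=\emptyset$ for $i\gg0$.

If $S$ is a point, this holds because no flipping locus contains a stratum. Otherwise, since there are finitely many strata, \eqref{eq-induction} holds after discarding finitely many more steps, and we apply Proposition \ref{prop-special}. For $S=X$ the conclusion says that $\Exc f_i$ is empty for $i\gg0$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$P$}{P}-trivial MMP}

\begin{cor}\label{cor-conj}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair with $L=K_X+B+M=P+N$, where $P$ is nef$/Z$ and $N$ is a $\Q$-divisor. A $P$-trivial MMP with scaling which degenerates to an MMP on $L+\alpha P$, with $\alpha\geq0$, is finite. If $N\geq0$, it ends with a minimal model of $(X/Z,B+M+\alpha P)$.
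\end{cor}
\begin{proof}
Add $\alpha\,{}^*P$ to the nef data. We get a $\Q$-factorial dlt g-pair with log canonical divisor $L+\alpha P$. Since $P^i\cdot R^i=0$, we have
$$
(L^i+\alpha P^i)\cdot R^i=L^i\cdot R^i=N^i\cdot R^i<0.
$$
So the given sequence is an MMP for the new g-pair, and condition (2) of Theorem \ref{main-term} holds with $c=1$. Degeneration gives condition (1). Hence the MMP ends with a model $X^r$.

If $N\geq0$, then $L^r=P^r+N^r$ is pseudo-effective$/Z$, so the MMP does not produce a Mori fibre space. By the definition of degeneration, $L^r+\alpha P^r$ is nef$/Z$.
\end{proof}

\begin{cor}\label{cor-eff}
In the setting of Corollary \ref{cor-conj}, suppose that $N\geq0$, that $\Supp N$ contains no lc centres, and that $P$ or the nef data is log effective. Then every $P$-trivial MMP ends with a minimal model of $(X/Z,B+M+\alpha P)$ for $\alpha\gg0$.
\end{cor}
\begin{proof}
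Under these hypotheses, \cite[Lemma 4.25]{hu} shows that the MMP degenerates for $\alpha\gg0$, provided that Conjecture \ref{conj} holds in lower dimensions. Corollary \ref{cor-conj} supplies both this proviso and the conclusion.
\end{proof}

\begin{cor}\label{cor-rational}
Let $(X/Z,B+M)$ be a $\Q$-factorial dlt g-pair such that $L=K_X+B+M$ is numerically equivalent over $Z$ to a $\Q$-divisor. Then every MMP$/Z$ on $L$ with scaling of an ample divisor terminates. Moreover, the closed points of $Z$ over which $L$ is nef form a Zariski open set.
\end{cor}
\begin{proof}
By \cite{bchm} and \cite[Lemma 4.4]{bz}, the scaling numbers of an infinite MMP with ample scaling tend to zero. So Theorem \ref{thm-term} gives the first assertion.

For the second, we can assume that $X\to Z$ is surjective. Suppose that $L$ is nef on the fibre over $z$, and run such an MMP. By induction, no step contracts a curve over $z$. Hence the MMP ends with a minimal model, and each of its finitely many steps is an isomorphism over a neighbourhood of $z$. So $L$ is nef over a neighbourhood of $z$.
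\end{proof}

\subsection{Zariski decompositions}

\begin{cor}\label{cor-nz}
Let $(X,B+M)$ be a projective lc g-pair with nef data $M'$. Suppose that the positive part $P_\sigma$ of the pull-back of $K_X+B+M$ to some resolution is nef. If $M'$ or $P_\sigma$ is log effective, then $(X,B+M)$ has a minimal model. This applies in particular when $M'$ is log abundant.
\end{cor}
\begin{proof}
The first assertion is proved in \cite[Theorem 4.29]{hu} assuming Conjecture \ref{conj} in dimensions less than $\dim X$. That assumption holds by Corollary \ref{cor-conj}. A nef and abundant divisor has non-negative invariant Iitaka dimension, so it is $\R$-linearly equivalent to an effective divisor. Hence log abundant nef data are log effective.
\end{proof}

\end{document}
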